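\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\KK{\mathbb{K}} \def\P{\mathcal{P}} \def\Q{\mathcal{Q}} \def\T{\mathcal{T}}
\def\Sp{\operatorname{Sp}} \def\Span{\operatorname{Span}} \def\m{\mathfrak{m}}
\def\Com{\mathit{Com}} \def\Lie{\mathit{Lie}}
\def\mCom{\mathit{mCom}} \def\mLie{\mathit{mLie}}
\def\Fr{\mathit{Free}} \def\Nil{\mathit{Nil}}
\def\ot{\otimes} \def\sp#1{\langle #1\rangle}

\begin{document}

\title{Algebras with one operation: all monoidal structures and all cyclic Koszul operads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all Hopf structures on quadratic operads with one binary operation. Such an operad has no diagonal, one, two, or a whole line of them. The only operad with exactly two is that of associative algebras with $xyz=zyx$. This answers a question of Markl and Remm. For identities of degree at most $n$, a finite set of diagonals has at most $n-1$ elements, and the bound is sharp.

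We then decide the Koszulness of every cyclic quadratic operad generated by one operation without symmetry. There are $80$ such operads, and exactly $26$ are Koszul. The Livernet--Loday operad $\mathcal{LL}_\infty$ is not among the $26$, and one of them disproves a conjecture of Laubie on Hilbert series.
\end{abstract}

\noindent{\bf Contents:} \ref{s1}.~Coordinates and two examples. \ref{s2}.~Monoidal structures. \ref{s3}.~Cyclicity and Koszulness.

\section*{Introduction}

The ground field $\KK$ is algebraically closed of characteristic zero. Our reference for operads and Koszul duality is~\cite{LV}. Let $\Gamma$ be the free operad on a multiplication $x\cdot y$ without symmetry. An \emph{operad with one operation} is a quotient $\P=\Gamma/I$ by an ideal concentrated in arities $\ge3$. It is \emph{quadratic} if $I$ is generated by a $\Sigma_3$-submodule $R\subset\Gamma(3)$. We use the polarization of Livernet--Loday and Markl--Remm~\cite{MR} in the form
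\[
x\cdot y=xy+[x,y],
\]
where the \emph{product} $xy$ is commutative and the \emph{bracket} $[x,y]$ is anticommutative. An isomorphism between two operads with one operation can only rescale the product and the bracket.

Markl and Remm showed that a counital diagonal on $\P$ is determined by one parameter. They exhibited operads admitting no value, one value and all values of it, and asked for a structure with a discrete family of non-equivalent diagonals \cite[Proposition~10, Example~13]{MR}. They also proved that cyclic quadratic operads with one operation are dihedral \cite[Theorem~20]{MR}, and tabulated the Koszul, cyclic and Hopf properties of the Livernet--Loday and $G$-associative operads.

We replace these examples by classifications. Theorem~\ref{class} lists all Hopf structures on all quadratic operads with one operation. Theorem~\ref{two} answers the question and shows that the answer is unique. Theorem~\ref{bound} gives the optimal bound for identities of any degree. Theorem~\ref{cyc} sharpens the dihedrality theorem to a necessary and sufficient condition for cyclicity. Theorem~\ref{kos} decides the Koszul and Hopf properties of all the cyclic operads.

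The closest later results are the classifications of Koszul operads among associator dependent operads, by Bremner and Dotsenko~\cite{BD}, and among set-operads with one generator, by Laubie~\cite{La}. Both classes overlap the cyclic one, and neither contains it. Apart from the general theory, we import two results, one from~\cite{BD} and one from Dzhumadil'daev and Zusmanovich~\cite{DZ}. Everything else is checked by hand. We do not classify the Koszul operads that are not cyclic; see Remark~\ref{open}.

\section{Coordinates and two examples}\label{s1}

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The monomials
\[
m_i=(x_jx_k)x_i,\quad a_i=[x_j,x_k]x_i,\quad b_i=[x_jx_k,x_i],\quad c_i=[[x_j,x_k],x_i]
\]
form a basis of $\Gamma(3)$. The group $\Sigma_3$ permutes the $m_i$ and the $b_i$, and permutes the $a_i$ and the $c_i$ with the sign character. Let $\Gamma_+$ be the span of the $m_i$ and $c_i$, and $\Gamma_-$ the span of the $a_i$ and $b_i$. Put $\mu=\sum m_i$ and $\gamma=\sum c_i$. For $p\neq0$, consider the submodules
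\begin{gather*}
U_p=\Span\{m_j-m_k-p(c_i-\gamma/3)\},\\
D=\Span\{b_i-a_j+a_k\},\qquad D'=\Span\{a_i-b_j+b_k\},
\end{gather*}
of dimensions $2$, $3$ and $3$. The last two encode the identities
\[
D:\ [x,yz]=[x,y]z+y[x,z],\qquad D':\ z[x,y]=-[xz,y]-[x,yz].
\]
A rescaling of the bracket preserves $D$ and $D'$, and a suitable one takes $U_p$ to $U_1$.

\begin{example}\label{four}
Put
\[
\rho^\pm=m_3\mp m_1+c_3\pm c_1,\qquad \sigma^\pm=a_3\pm a_1+b_3\mp b_1 .
\]
Summing over cyclic permutations, one sees that $\rho^+$, $\rho^-$, $\sigma^+$, $\sigma^-$ generate the $\Sigma_3$-modules $U_1\oplus\KK\gamma$, $U_{-3}\oplus\KK\mu$, $D'$, $D$, respectively. Polarization gives
\begin{align*}
(x_1\cdot x_2)\cdot x_3\mp x_1\cdot(x_2\cdot x_3)&=\rho^\pm+\sigma^\mp,\\
(x_1\cdot x_2)\cdot x_3\mp(x_3\cdot x_2)\cdot x_1&=\rho^\pm+\sigma^\pm .
\end{align*}
Passing to the opposite multiplication changes the sign of the bracket. So each of these identities, taken together with its mirror image, says that both summands on the right vanish.

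Thus associative algebras have $R=U_1\oplus\KK\gamma\oplus D$, and anti-associative algebras have $R=U_{-3}\oplus\KK\mu\oplus D'$. The pair of identities
\begin{equation}\label{tait}
(x\cdot y)\cdot z=\pm(z\cdot y)\cdot x,\qquad x\cdot(y\cdot z)=\pm z\cdot(y\cdot x)
\end{equation}
has $R=U_1\oplus\KK\gamma\oplus D'$ for the upper sign and $R=U_{-3}\oplus\KK\mu\oplus D$ for the lower one. Alternative algebras are defined by the isotypic components of associativity other than the sign component, so they have $R=U_1\oplus D$.
\end{example}

\begin{example}\label{T}
Let $\T$ be the operad of associative algebras with $x\cdot y\cdot z=z\cdot y\cdot x$. Its polarized relations are
\begin{equation}\label{Tp}
a_i=b_i=0,\qquad m_j-m_k=p\,c_i,
\end{equation}
with $p=1$. The tensor product of two $\T$-algebras carries the usual multiplication, and also the multiplication
\[
(x\ot x')\cdot(y\ot y')=(x\cdot y)\ot(x'\cdot y')-2\,[x,y]\ot[x',y'].
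\]
We will see that both define monoidal structures on $\T$-algebras, and that $\T$ has no other diagonal.
\end{example}

\section{Monoidal structures}\label{s2}

A \emph{Hopf structure} on $\P$ is a coassociative operad map $\Delta:\P\to\P\ot\P$ with a counit $e:\P\to\Com$. It makes $\P$-algebras a monoidal category under the tensor product. As in~\cite{MR}, we normalize by $e(x\cdot y)=xy$, which can always be achieved by rescaling.

The space $\P(2)^*$ is then a unital algebra on which $\Sigma_2$ acts by automorphisms. The form $\varepsilon$ dual to the bracket is anti-invariant, so $\varepsilon^2=q$ for some $q\in\KK$. Writing $\bullet$ for the product and $\circ$ for the bracket, we recover \cite[Proposition~10]{MR}: the diagonal is given by
\[
\Delta_q(\bullet)=\bullet\ot\bullet+q\,{\circ}\ot\circ,\qquad
\Delta_q(\circ)=\circ\ot\bullet+\bullet\ot\circ .
\]
These formulas define a Hopf structure on $\Gamma$ for each $q$. The \emph{spectrum} $\Sp(\P)\subset\KK$ is the set of those $q$ for which this structure descends to $\P$. It is in bijection with the set of Hopf structures on $\P$.

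It is convenient to dualize, as Dotsenko did for the Livernet--Loday operad~\cite{Do}. The coalgebra $\Gamma(n)$ is a direct sum, over the leaf-labelled binary trees $T$, of tensor products of copies of $\Gamma(2)$. Choosing a planar form of each tree, we get
\[
\Gamma(n)^*=\prod_T\KK[\varepsilon_v: v\mbox{ a vertex of }T]/(\varepsilon_v^2-q).
\]
The underlying vector space, with its basis of square-free monomials, does not depend on $q$.

\begin{lemma}\label{sub}
Suppose that $I$ is generated in arities $\le n$. Then $q\in\Sp(\Gamma/I)$ if and only if $I(l)^\perp$ is a unital subalgebra of $\Gamma(l)^*$ for all $l\le n$.
\end{lemma}

\begin{proof}
The maps $e:\Gamma\to\Com$ and $\Gamma\to\Gamma\ot\Gamma\to\P\ot\P$ are operad maps. So they vanish on $I$ exactly when they vanish on $I(l)$ for $l\le n$. Now dualize.
\end{proof}

Set-operads are Hopf \cite[Proposition~11]{MR}. Away from $q=0$ there is a converse.

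\begin{proposition}\label{set}
Let $q\ne0$ and $x*y:=xy+\sqrt q\,[x,y]$. Then $q\in\Sp(\Gamma/I)$ if and only if $I$ is spanned by differences of monomials in $*$.
\end{proposition}

\begin{proof}
We have $\Delta_q(*)=*\ot*$ and $e(*)=\bullet$. Hence the monomials in $*$ form a basis of $\Gamma(n)$ consisting of group-like elements, and differences of such elements span a coideal. Conversely, if $q\in\Sp(\P)$, the images of these monomials in $\P(n)$ are group-like. Distinct group-like elements of a coalgebra are linearly independent.
\end{proof}

\begin{theorem}\label{bound}
Let $n\geq 3$, and let $\P$ be an operad with one operation defined by identities of degree $\le n$. Then either $\Sp(\P)=\KK$, or $\Sp(\P)$ has at most $n-1$ elements. The bound is attained for every~$n$.
\end{theorem}

\begin{proof}
For $w,w'\in I(l)^\perp$ and $r\in I(l)$, the value $(ww')(r)$ is a polynomial in $q$ of degree $\le l-1$. The first claim therefore follows from Lemma~\ref{sub}.

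For the second, impose the following identities of degree $n$. First, two multilinear monomials in $x\cdot y$ are equal if they differ by interchanging the factors of an even number of multiplications. Second,
\begin{equation}\label{comb}
(\cdots((x_1\cdot x_2)\cdot x_3)\cdots)\cdot x_n=(\cdots((x_1\cdot x_3)\cdot x_2)\cdots)\cdot x_n .
\end{equation}
Let $W=I(n)^\perp$ and $\delta_T=\prod_{v\in T}\varepsilon_v$. The first family of identities says that each $w\in W$ has the form $(s_T+t_T\delta_T)_T$. Since $\delta_T^2=q^{n-1}$, the multiplication of such elements depends only on $q^{n-1}$. By Proposition~\ref{set} we have $1\in\Sp(\P)$, so the spectrum contains all $(n-1)$-st roots of unity.

Let $T',T''$ be the two planar trees in~\eqref{comb}. Let $w$ be $1+\delta_{T'}$ on $T'$, $1+\delta_{T''}$ on $T''$, and zero elsewhere. This is twice the indicator function of the class of monomials identified with~\eqref{comb}, so $w\in W$. The squares of $w$ for the parameters $q$ and $1$ differ by $(q^{n-1}-1)w_0$, where $w_0$ is $1$ on $T',T''$ and zero elsewhere. The form $w_0$ takes the values $1$ and $0$ on the left-normed monomials beginning with $(x_2\cdot x_1)\cdot x_3$ and $(x_2\cdot x_3)\cdot x_1$. These are equal in $\P$, so $w_0\notin W$. Hence $\Sp(\P)=\{q:q^{n-1}=1\}$.
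\end{proof}

From now on $\P=\Gamma/(R)$ is quadratic. Angle brackets denote linear spans. Let
\[
C=\KK[\alpha,\beta]/(\alpha^2-q,\ \beta^2-q)=\sp{1,\alpha,\beta,\alpha\beta},
\]
with the involution $\bar\alpha=-\alpha$, $\bar\beta=\beta$. The algebra $\Gamma(3)^*$ is $C\times C\times C$, a linear form $w$ having the components
\[
w_i=w(m_i)+w(a_i)\alpha+w(b_i)\beta+w(c_i)\alpha\beta .
\]
The $3$-cycles permute the components, and the transposition $(12)$ acts by $(w_1,w_2,w_3)\mapsto(\bar w_2,\bar w_1,\bar w_3)$. Fix a primitive cube root of unity $\omega$ and put $\zeta=(\omega,\omega^2,1)$. Decomposing into eigenspaces of a $3$-cycle, we get
\[
R^\perp=S\oplus L\zeta\oplus\bar L\zeta^2,\qquad S=\bar S .
\]
So quadratic operads with one operation correspond bijectively to pairs $(S,L)$ of subspaces of $C$ with $S=\bar S$. By Lemma~\ref{sub}, $q\in\Sp(\P)$ if and only if
\begin{equation}\label{SL}
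1\in S,\quad SS\subset S,\quad SL\subset L,\quad L\bar L\subset S,\quad LL\subset\bar L .
\end{equation}
Note that \eqref{SL} and $1\in L$ imply $L=S$. Put $\m=\sp{\alpha,\beta,\alpha\beta}$.

\begin{theorem}\label{class}
For each $q\ne0$ there are exactly $54$ modules $R$ with $q\in\Sp(\P)$. They are spanned by the differences of equivalent monomials, for the $\Sigma_3$-invariant equivalence relations on the twelve monomials in $*$.

One has $0\in\Sp(\P)$ if and only if $S$ contains $1$, $S$ is not of the form $\sp{1,\beta,\alpha+t\alpha\beta}$, and one of the following holds:
\begin{enumerate}
\item[(i)] $L=S$ or $L=0$;
\item[(ii)] $\alpha\beta\in L\subset\m$, and moreover $\alpha\beta\in S$ in case $L=\m$;
\item[(iii)] $L=\sp{\alpha+t\alpha\beta}$ for some $t\in\KK$, and $\beta\notin S$;
\item[(iv)] $L=\sp{\beta+t\alpha\beta}$ for some $t\in\KK$, and $S\subset\sp{1,\beta,\alpha\beta}$.
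\end{enumerate}
\end{theorem}

\begin{proof}
For $q\neq0$ apply Proposition~\ref{set}. The twelve monomials form two free orbits. If no class meets both orbits, the equivalence relation is given by a pair of subgroups of $\Sigma_3$. Otherwise it is given by a subgroup and one of its cosets. The total is $6^2+(6+3\cdot3+2+1)=54$. (These set-operads are written out in \cite[\S5]{La}.)

Let $q=0$, so that $C$ is local with maximal ideal $\m$. We have $S=S_+\oplus S_-$ with $S_+\subset\sp{1,\beta}$ and $S_-\subset\sp{\alpha,\alpha\beta}$. If $1\in S$, then $SS\subset S$ fails exactly when $\beta\in S_+$ and $S_-=\sp{\alpha+t\alpha\beta}$. Assume that $S$ is a unital subalgebra. Then (i) clearly implies~\eqref{SL}.

Suppose that \eqref{SL} holds and that $L$ contains some $u\notin\m$. The three components of $u\zeta$ have distinct residues modulo $\m$. Hence the three idempotents of $C\times C\times C$ are polynomials in $u\zeta$. Thus $\zeta\in R^\perp$, that is $1\in L$, and $L=S$.

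Now let $0\neq L\subset\m$, and recall that $\m^2=\sp{\alpha\beta}$. If $\alpha\beta\in L$, the conditions $SL\subset L$ and $LL\subset\bar L$ are automatic, while $L\bar L\neq0$ only for $L=\m$. This gives (ii). If $\alpha\beta\notin L$, those two conditions say that $(S\cap\m)L=0$ and $LL=0$. The latter means that $L$ is a line $\sp{\alpha+t\alpha\beta}$ or $\sp{\beta+t\alpha\beta}$, and then $L\bar L=0$. The former now gives (iii) or (iv).
\end{proof}

Case (ii) contains the known tensor products of Poisson algebras and of transposed Poisson algebras~\cite{BBGW}.

\begin{theorem}\label{two}
Let $\P$ be a quadratic operad with one operation that has more than one Hopf structure. Then one of the following holds.
\begin{enumerate}
\item[(a)] $\Sp(\P)=\KK$, and $\P$ is one of the ten operads with $L\in\{0,S\}$ and
\[
S\in\{\sp1,\ \sp{1,\alpha},\ \sp{1,\beta},\ \sp{1,\alpha\beta},\ C\}.
\]
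\item[(b)] $\P$ is the operad~\eqref{Tp} for some $p\neq0$, so that $\P\cong\T$. Its spectrum is $\{p,-p\}$, and the two resulting Hopf operads are not isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
The ten pairs in (a) satisfy~\eqref{SL} for all $q$. Conversely, assume that \eqref{SL} holds for two values $q\ne q'$, with $q\ne0$. The algebra $C$ with parameter $q$ has no nilpotents. We will use the following computation: for $\xi\in\{\alpha,\alpha\beta\}$ and $t\neq0$,
\begin{equation}\label{line}
(s+t\xi)^2\in\sp{s-t\xi}\quad\Longleftrightarrow\quad 3s^2+t^2\xi^2=0 .
\end{equation}
For $\xi=\alpha$ this cannot hold for both $q$ and $q'$.

\emph{Case $\beta\in S$.} The multiplications by $\beta$ for the parameters $q$ and $q'$ generate all endomorphisms of $\sp{1,\beta}$. Both preserve $S$ and $L$, so each of these spaces has the form $N\ot\sp{1,\beta}$ with $N\subset\sp{1,\alpha}$. Hence $S=\sp{1,\beta}$ or $S=C$. For $L$ we have $NN\subset\bar N$, so by~\eqref{line} either $N=0$ or $1\in N$. Thus $L\in\{0,S\}$.

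\emph{Case $\beta\notin S$.} Here $S_+=\sp1$. Since
\[
(s\alpha+t\alpha\beta)^2=q(s^2+qt^2+2st\beta),
\]
the space $S$ is $\sp1$, $\sp{1,\alpha}$ or $\sp{1,\alpha\beta}$. We may assume that $L\ne0$ and $1\notin L$, for otherwise we are in (a).

For $u=u_0+u_1\alpha+u_2\beta+u_3\alpha\beta\in L$, the coefficient of $\beta$ in $u\bar u\in S_+$ is $2(u_0u_2-qu_1u_3)$. It vanishes for two values of the parameter, so $u_0u_2=u_1u_3=0$ on $L$. Hence $L$ lies in one of the planes
\[
\sp{\alpha,\beta},\qquad\sp{\beta,\alpha\beta},\qquad\sp{1,\alpha},\qquad\sp{1,\alpha\beta}.
\]
Each of the first two planes meets its square trivially, so $LL\subset\bar L$ would give $LL=0$, which is impossible. The third is excluded by~\eqref{line}. In the fourth, \eqref{line} gives $L=\sp{1+t\alpha\beta}$ with $t^2q^2=-3$. This line is not stable under multiplication by $\alpha$. It is not stable under $\alpha\beta$ either, since that would require $t^2q^2=1$. Therefore $S=\sp1$.

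For this pair $(S,L)$, conditions~\eqref{SL} hold exactly when $t^2q^2=-3$. The space $R^\perp$ is spanned by $1$, $(1+t\alpha\beta)\zeta$ and $(1-t\alpha\beta)\zeta^2$. These forms annihilate the nine-dimensional module~\eqref{Tp} with $p=(\omega-\omega^2)/t$. As $p^2=-3/t^2$, the spectrum is $\{p,-p\}$.

An automorphism of $\P$ multiplies the product by some $r$ and the bracket by some $s$, with $r^2=s^2$ by~\eqref{Tp}. If it preserves the counit, then $r=1$ and $s=\pm1$, so it commutes with every $\Delta_q$. Hence $\Delta_p$ and $\Delta_{-p}$ are not isomorphic.
\end{proof}

The two tensor products of Example~\ref{T} are $\Delta_1$ and $\Delta_{-1}$. In case (a), rescalings of the bracket are automorphisms of $\P$ and identify all $\Delta_q$ with $q\neq0$. So \emph{a quadratic operad with one operation has at most two Hopf structures up to isomorphism}.

\section{Cyclicity and Koszulness}\label{s3}

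The operad $\Gamma/(R)$ is \emph{cyclic quadratic} if $R$ is stable under the extension of the $\Sigma_3$-action on $\Gamma(3)$ to $\Sigma_4$~\cite{GeK}. To describe this extension, identify an operation $r$ with the expression $(x_0\,|\,r(x_1,x_2,x_3))$. Here $(-|-)$ is a symmetric form for which $(x\,|\,yz)$ is totally symmetric and $(x\,|\,[y,z])$ is totally antisymmetric. The operad is \emph{dihedral} if $R=R_+\oplus R_-$ with $R_\pm\subset\Gamma_\pm$ \cite[Proposition~18]{MR}.

The next statement makes explicit the decomposition of the $\Sigma_4$-module $\Gamma(3)$ found by Getzler and Kapranov~\cite{GeK}.

\begin{theorem}\label{cyc}
The operad $\Gamma/(R)$ is cyclic quadratic if and only if it is dihedral and $R_-$ is one of $0$, $D$, $D'$, $\Gamma_-$. Up to isomorphism there are $80$ such operads.
\end{theorem}

\begin{proof}
We have $m_i=(x_0x_i\,|\,x_jx_k)$ and $c_i=([x_i,x_0]\,|\,[x_j,x_k])$. So the Klein four-group acts trivially on $\Gamma_+$, and every $\Sigma_3$-submodule of $\Gamma_+$ is $\Sigma_4$-stable.

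Next, $a_i=(x_0x_i\,|\,[x_j,x_k])$ and $b_i=(x_jx_k\,|\,[x_i,x_0])$. So $a_i\mapsto v_j\wedge v_k$, $b_i\mapsto v_i\wedge v_0$ identifies $\Gamma_-$ with the exterior square of the permutation module $\sp{v_0,\dots,v_3}$. This is the sum of two non-isomorphic irreducible modules. One is spanned by the elements $v_i\wedge(v_0+\dots+v_3)$ and equals $D$. The other is spanned by the elements $v_0\wedge v_j+v_j\wedge v_k+v_k\wedge v_0$ and equals $D'$. Neither has invariants under the Klein group, so averaging over that group is the projection onto $\Gamma_+$. The criterion follows.

The module $\Gamma_+$ is the sum of $\KK\mu$, $\KK\gamma$ and two copies of the two-dimensional irreducible module. Sixteen of its submodules are sums of a submodule of $\sp{m_1,m_2,m_3}$ and a submodule of $\sp{c_1,c_2,c_3}$. The others are $U_p\oplus H$, with $H$ one of the four submodules of $\sp{\mu,\gamma}$. Rescaling only changes $p$, so there are $(16+4)\cdot4=80$ isomorphism classes.
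\end{proof}

We name these operads as follows, writing $M=R_-$.

The $64$ \emph{split} operads are denoted $\P(X,Y;M)$. The operad $X$ of the product is $\Fr$, $\Com$, $\mLie$ or $\Nil$, with the relations none, $m_1=m_2=m_3$, $\mu=0$, or $m_i=0$. The operad $Y$ of the bracket is $\Fr$, $\Lie$, $\mCom$ or $\Nil$, with the relations none, $\gamma=0$, $c_1=c_2=c_3$, or $c_i=0$. Split operads are graded by the number of brackets.

The $16$ \emph{linked} operads are $\Q(H;M):=\Gamma/(U_1\oplus H\oplus M)$.

Up to a scalar, the Koszul pairing on $\Gamma(3)$ is the symmetric form in which $m_i$ is dual to $c_i$ and $a_i$ is dual to $b_i$. The spaces $D$, $D'$ and $U_p$ are isotropic. Therefore
\[
\P(X,Y;M)^!=\P(Y^!,X^!;M^\perp),\qquad\Q(H;M)^!=\Q(H^\perp;M^\perp).
\]
Here duality interchanges
\[
\Fr\leftrightarrow\Nil,\quad\Com\leftrightarrow\Lie,\quad\mLie\leftrightarrow\mCom,\quad
0\leftrightarrow\Gamma_-,\quad0\leftrightarrow\sp{\mu,\gamma},
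\]
and fixes $D$, $D'$, $\sp\mu$ and $\sp\gamma$.

\begin{theorem}\label{kos}
Of the $80$ cyclic quadratic operads with one operation, exactly $26$ are Koszul and exactly $15$ are Hopf. They are shown in Figure~\ref{tab}.
\end{theorem}

\begin{figure}[ht]
\[
\def\arraystretch{1.1}
\begin{array}{|l|c|c|c|c|}
\hline
&M=0&M=D&M=D'&M=\Gamma_-\\ \hline
\P(\Fr,\Fr;M)&\rm K\,H&-&-&\rm K\,H\\
\P(\Fr,\Lie;M)&\rm K&-&-&\rm K\\
\P(\Fr,\Nil;M)&\rm K&-&\rm K&\rm K\,H\\
\P(\Com,\Fr;M)&\rm K\,H&\rm K\,H&\rm H&\rm K\,H\\
\P(\Com,\Lie;M)&\rm K&\rm K\,H&\rm H&\rm K\,H\\
\P(\Com,\Nil;M)&\rm K&-&-&\rm K\,H\\
\P(\Nil,\Fr;M)&\rm K&\rm K&-&\rm K\\
\P(\Nil,\Lie;M)&\rm K&\rm K&-&\rm K\\
\P(\Nil,\Nil;M)&\rm K&-&-&\rm K\\
\P(\Com,\mCom;M)&-&-&-&\rm H\\
\mbox{the six other split types}&-&-&-&-\\ \hline
\Q(0;M)&\rm K&-&-&-\\
\Q(\sp\mu;M)&-&-&-&-\\
\Q(\sp\gamma;M)&-&\rm K\,H&\rm H&\rm H\\
\Q(\sp{\mu,\gamma};M)&-&-&-&\rm K\\ \hline
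\end{array}
\]
\caption{\label{tab}The cyclic quadratic operads with one operation. The letter K stands for Koszul, H for Hopf, and a dash for neither.}
\end{figure}

We use the following facts \cite{GiK,LV}. An operad is Koszul if and only if its dual is. Let $\P$ be Koszul, and let $A$ be the free $\P$-algebra on a vector space or superspace. Then the Koszul complex
\begin{equation}\label{KC}
\cdots\to K_3\to K_2\to K_1=A,\qquad K_n=(\P^!(n)^*\ot{\rm sgn})\ot_{\Sigma_n}A^{\ot n},
\end{equation}
is exact in degrees $>1$. Consequently, if
\[
f_\P(t)=\sum_n\dim\P(n)\,\frac{t^n}{n!},\qquad g_\P(t)=-f_\P(-t),
\]
then $f_{\P^!}$ is the compositional inverse of $g_\P$. For split operads, both statements respect the grading by the number of brackets. A bracket of $\P$ corresponds to a product of $\P^!$.

Three lemmas prepare the proof. The first refines an analytic criterion of~\cite{MR2}.

\begin{lemma}\label{conv}
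A binary quadratic operad $\P$ is not Koszul if $g_\P$ is entire, $g_\P'>0$ on $[0,t_0]$, and $g_\P''(t_0)>0$. This is the case if $\dim\P(2)=2$, $\dim\P(3)\ge3$ and $\dim\P(n)\le1$ for all $n\ge4$.
\end{lemma}

\begin{proof}
The inverse function of $g=g_\P$ is analytic along $[0,g(t_0)]$. If $\P$ is Koszul, its Taylor series at $0$ has nonnegative coefficients, so by Pringsheim's theorem that series converges on the whole interval. The inverse is then convex and $g$ is concave on $[0,t_0]$, a contradiction.

Under the stated bounds on dimensions we have, for $0\le t\le1$,
\[
g'(t)\ge1-2t+\tfrac32t^2-(\sinh t-t)\ge\tfrac13-(\sinh1-1)>0,
\]
and $g''(1)\ge1-(\cosh1-1)>0$.
\end{proof}

\begin{lemma}\label{growth}
For either sign, the operad defined by~\eqref{tait} satisfies $\dim\P(n)\le12^n$.
\end{lemma}

\begin{proof}
Colour the edges of a planar binary tree by $\mathbb Z/3$. The root edge gets $0$, and a vertex with output $c$ has left input $c+1$ and right input $c-1$. This identifies monomials with leaf-labelled trees carrying a Tait colouring, that is, a colouring with three different colours at each vertex, in which the root edge has colour $0$. We treat the root as one more leaf.

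Up to sign, \eqref{tait} is the following \emph{move}: at an inner edge, exchange two branches of the same colour attached at its opposite ends. There are two such pairs of branches, and both exchanges give the same tree.

We claim that any two leaves of the same colour can be exchanged by moves. We use induction on the length of the path $e_0,\dots,e_l$ joining them. Suppose that $e_{r-1}$ and $e_{r+1}$ have different colours for some $r$. Then a move at $e_r$ makes them adjacent and shortens the path. We make this move, exchange the leaves, and undo the move. If there is no such $r$, two colours alternate along the path, and all its side branches have the third colour. Moves at $e_1,\dots,e_{l-1}$ permute the side branches arbitrarily, and reversing their order amounts to exchanging the two leaves.

Up to sign, a monomial is thus determined by its planar shape and the colours of the $n$ variables. There are at most $4^n\cdot3^n$ possibilities.
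\end{proof}

For a commutative algebra $A$, let $\widetilde A=A\oplus\Lambda^2A$. For $x,y,z\in A$ put
\[
[x,y]=x\wedge y,\qquad z(x\wedge y)=-xz\wedge y-x\wedge yz .
\]
All brackets involving an element of $\Lambda^2A$ are zero, and so are products of two such elements. Then $\widetilde A$ satisfies $D'$ and has vanishing double brackets.

\begin{lemma}\label{one}
The part of $\P(\Nil,Y;D')$ with exactly one bracket vanishes in arities $\ge4$. The part of $\P(\Com,Y;D')$ with exactly one bracket is nonzero in arity $5$ and vanishes in arities $\ge6$.
\end{lemma}

\begin{proof}
By $D'$, these parts are spanned by the elements $[u,v]$, where $u,v$ are monomials in the product. Expanding $w(z[x,y])=(wz)[x,y]$ gives
\begin{equation}\label{rel}
2[xzw,y]+2[x,yzw]+[xz,yw]+[xw,yz]=0 .
\end{equation}
If triple products vanish, this makes $[xz,yw]$ antisymmetric in $z,w$. It is also symmetric in $x,z$, hence zero. The first claim follows.

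Now let $X=\Com$. For a proper nonempty subset $J\subset\{1,\dots,5\}$ put $\phi_J=[x_J,x_{J^c}]=-\phi_{J^c}$, where $x_J=\prod_{r\in J}x_r$. The instances of~\eqref{rel} in arity $5$ are
\begin{equation}\label{blocks}
\phi_{J_1\cup J_3}+\phi_{J_1\cup J_4}=2\phi_{J_2}-2\phi_{J_1},
\end{equation}
for the partitions into four nonempty blocks $(J_1,\dots,J_4)$. Blocks of the form $(1,2,3,45)$ show that $\phi_{rs}+2\phi_r+2\phi_s$ does not depend on the pair $\{r,s\}$. The blocks $(1,45,2,3)$ then give $\phi_1+\phi_2+\phi_3=2\phi_4+2\phi_5$. Together with its permutations, this forces $\phi_r=0$ for all $r$. Thus
\[
[x_1,x_2x_3x_4x_5]=0,\qquad[x_1x_2,x_3x_4x_5]=[x_3x_4,x_1x_2x_5].
\]
By the first identity, $[u,v]=0$ whenever $u$ or $v$ has degree $\ge4$. Substituting a product for $x_1$ in the second disposes of the case where both have degree $3$. So nothing survives in arities $\ge6$.

Finally, let $A$ be the free commutative associative algebra on $x_1,\dots,x_5$. The left-hand sides of~\eqref{rel}, for $x,y,z,w\in A$, span an ideal of $\widetilde A$. The quotient has an associative product, so it is a $\P(\Com,Y;D')$-algebra. The values $\phi_J=0,1,-1,0$ for $|J|=1,2,3,4$ solve~\eqref{blocks}. Hence $\phi_{12}\neq0$ in this quotient.
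\end{proof}

\begin{proof}[Proof of Theorem~\ref{kos}]
\emph{Step 1: the Koszul operads.} The operads $\Fr$, $\Nil$, $\Com$ and $\Lie$ are Koszul, and so are free products of Koszul operads. This gives nine operads $\P(X,Y;0)$ and their nine duals.

Next we use the theorem on distributive laws \cite{Ma}, \cite[\S8.6]{LV}. Let an operad be obtained from two Koszul operads $\mathcal A,\mathcal B$ by a quadratic rule that moves the generators of $\mathcal A$ outside those of $\mathcal B$. It is Koszul if the natural map from $\mathcal A\circ\mathcal B$ to it is injective. To check injectivity, it suffices to construct the required algebra structure on $\mathcal A(\mathcal B(V))$.

Let $Y\in\{\Fr,\Lie\}$ and let $B$ be a free $Y$-algebra. Its bracket extends to a biderivation of $S^{\ge1}B$, which satisfies the Jacobi identity if $Y=\Lie$. The subspace $S^{\ge3}B$ is an ideal for both operations. So the four operads $\P(X,Y;D)$ with $X\in\{\Com,\Nil\}$ are Koszul. The algebra $\widetilde A$, for $A$ a free commutative nonassociative algebra, does the same for $\P(\Fr,\Nil;D')$.

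The operad $\Q(\sp\gamma;D)$ is the associative operad. The operad $\Q(0;0)$ is defined by the identity
\[
(x,y,z)+(y,x,z)=(z,x,y)+(z,y,x)
\]
between associators. It is Koszul by the main theorem of~\cite{BD}, where it is the member $(1:1)$ of the parametric family. With its dual, we have found $18+5+3=26$ Koszul operads.

\emph{Step 2: $X=\mLie$ or $Y=\mCom$.} The part of~\eqref{KC} with no brackets is the Koszul complex of $X$, and the part with no products is that of $Y$. So it suffices to recall why the dual operads $\mLie$ and $\mCom$ are not Koszul~\cite{GeK}. The bracket of $\mCom$ is anti-associative. Going around the pentagon, one sees that an anti-associative operation has no nonzero composites of arity $\geq 4$. Hence $g_{\mCom}=t-t^2/2+t^3/6$, and Lemma~\ref{conv} applies with $t_0=2$. This excludes $28$ operads.

\emph{Step 3: the other split operads with $M=D$.} Each of the five remaining operads is $\P(\Fr,Y;D)$ for some $Y$, or the dual of such an operad. Let $\P=\P(\Fr,Y;D)$, and let $A$ be the free $\P$-algebra on one generator $x$. The bracket of $A$ is a biderivation with $[x,x]=0$, so it vanishes. Thus $A$ is the free commutative nonassociative algebra on $x$. Its components of degrees $1,\dots,5$ have dimensions $1,1,1,2,3$.

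In $\P^!=\P(Y^!,\Nil;D)$, the part with one product is spanned by $xy$, $x[y,z]$ and $[x,y][z,w]$. The last expression is totally antisymmetric, because
\[
0=[w,[z,xy]]=[z,x][w,y]+[w,x][z,y].
\]
So the part of~\eqref{KC} with one bracket is
\[
0\to K_4'\to A\ot S^2A\to\Lambda^2A\to0,\qquad\mbox{with $K_4'=S^4A$ or $K_4'=0$}.
\]
In degree $6$, the dimensions of $S^4A$, $A\ot S^2A$ and $\Lambda^2A$ are $2$, $3+2+1+2=8$ and $3+2=5$. Since $8>2+5$, the complex is not exact.

\emph{Step 4: the other split operads with $M=D'$.} Each of the eight remaining operads is $\P(X,\Fr;D')$ or $\P(\Com,Y;D')$, or the dual of such an operad.

Let $\P=\P(X,\Fr;D')$, and let $A$ be the free $\P$-superalgebra on one odd generator $x$. Here $xx=0$, so by $D'$ and induction on the degree the product of $A$ vanishes. Thus $A$ is the free anticommutative superalgebra on $x$. In degrees $\le4$ it has the basis $x$, $y=[x,x]$, $[x,y]$, $[x,[x,y]]$. By Lemma~\ref{one} applied to $\P^!$, the part of~\eqref{KC} with one product is
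\[
0\to A\ot\Lambda^2A\to S^2A\to0,
\]
with powers taken in the super sense. In degree $5$ the dimensions are $3$ and $2$, so the complex is not exact.

Let $\P=\P(\Com,Y;D')$. We use the weighted positivity test, as in~\cite{BD}. Let $u$ count the brackets of $\P$ and the products of $\P^!$. By Lemma~\ref{one},
\[
f_\P(t,u)=e^t-1+u\,h(t)+O(u^2),
\]
where $h$ is a polynomial of degree $5$ with positive leading coefficient. If $\P$ were Koszul, inversion would give
\[
f_{\P^!}(t,u)=-\log(1-t)+u\,\frac{h(\log(1-t))}{1-t}+O(u^2).
\]
The coefficient of $u$ is analytic in the unit disc and tends to $-\infty$ as $t\to1^-$. Its Taylor coefficients therefore cannot be dimensions divided by factorials.

\emph{Step 5: the other linked operads.} Thirteen of them remain.

In $\Q(H;\Gamma_-)$, every monomial containing both operations is zero. Apply a relation from $U_1$ inside a monomial of arity $\ge4$ built from one of the two operations. The terms involving the other operation vanish. So in arities $\geq4$ the product is associative and the bracket is anti-associative, whence $\dim\Q(H;\Gamma_-)(n)\le1$ for $n\ge4$. The dimension in arity $3$ is $4-\dim H$. By Lemma~\ref{conv}, the three operads with $H\ne\sp{\mu,\gamma}$ are not Koszul, and neither are their three duals.

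By Example~\ref{four}, the operads $\Q(\sp\mu;D')$ and $\Q(\sp{\mu,\gamma};D')$ are isomorphic to quotients of the anti-associative operad, so they vanish in arities $\ge4$. Their dimensions in arity $3$ are $6$ and $5$. Lemma~\ref{conv} excludes them, and with them the dual $\Q(0;D')$ of the second.

The operad $\Q(0;D)$ governs alternative algebras, and it is not Koszul by~\cite{DZ}. Hence its dual $\Q(\sp{\mu,\gamma};D)$ is not Koszul either.

The last two operads, $\Q(\sp\gamma;D')$ and $\Q(\sp\mu;D)$, are self-dual. Up to isomorphism they are given by~\eqref{tait}, so $f_\P$ is entire by Lemma~\ref{growth}. Koszulness would give $f_\P\circ g_\P={\rm id}$. Then $g_\P$ would be an injective entire function, hence affine, which is false. (The first of the two operads was excluded in \cite[\S6]{La} by a computer calculation.)

\emph{Step 6: the Hopf property.} We read off the pair $(S,L)$ of Section~\ref{s2}. The space $S$ is spanned by a subset of $\{1,\alpha,\beta,\alpha\beta\}$. It contains $1$ iff $\mu\notin R$, $\alpha\beta$ iff $\gamma\notin R$, $\alpha$ iff $M\in\{0,D\}$, and $\beta$ iff $M\in\{0,D'\}$. Further, $L=L_+\oplus L_-$ with $L_+\subset\sp{1,\alpha\beta}$ and $L_-\subset\sp{\alpha,\beta}$. The space $L_-$ is the whole plane for $M=0$, zero for $M=\Gamma_-$, and a line containing neither $\alpha$ nor $\beta$ for $M=D,D'$.

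The relations of a split operad are stable under rescaling. So if its spectrum contains one nonzero value it contains all, and then it contains $0$ by Theorem~\ref{bound}. Thus a split operad is Hopf iff $0\in\Sp(\P)$, and we apply Theorem~\ref{class}. The condition $1\in S$ leaves $X=\Fr$ and $X=\Com$. Note that $\alpha\beta\in L$ iff $Y\in\{\Fr,\Lie\}$.

If $X=\Fr$, then $1\in L$ and we need $L=S$. This leaves $(Y;M)=(\Fr;0)$, $(\Fr;\Gamma_-)$ and $(\Nil;\Gamma_-)$. If $X=\Com$, then $L\subset\m$. For $Y\in\{\Fr,\Lie\}$, case (ii) applies, with the sole exception of $(\Lie;0)$. For $Y\in\{\mCom,\Nil\}$ we need $L=0$, that is $M=\Gamma_-$. This gives $3+7+2=12$ operads.

For a linked operad, $L_+=\sp{1+t\alpha\beta}$ with $t\neq0$. As $L\not\subset\m$ and $1\notin L$, we have $0\notin\Sp(\P)$. If $q\in\Sp(\P)$, then $t^2q^2=-3$ by~\eqref{line}, and $\alpha\beta\notin S$ as in the proof of Theorem~\ref{two}. So $H=\sp\gamma$, and $M\neq0$ because $S$ is a subalgebra. The three operads that remain are set-operads by Examples~\ref{four} and~\ref{T}, hence Hopf.
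\end{proof}

\begin{remark}
The limit $\mathcal{LL}_\infty$ of the Livernet--Loday family is $\P(\Fr,\Nil;D)$. It is listed as Koszul in~\cite{MR}, on the grounds that the Leibniz rule is a distributive law. Step~3 shows that it is not Koszul. For an associative product, the analogous failure of the distributive law was noticed by Dotsenko \cite[Exercise~8.10.12]{LV}. The operads $\P(\Com,\Nil;D)$ and $\P(\Nil,\Nil;D)$ were shown not to be Koszul in~\cite{BD} by computing series.
\end{remark}

Laubie \cite[Conjecture~3.2]{La} conjectured that $t$, $f_\P$ and $f_\P'$ are algebraically dependent whenever $\P$ is a Koszul operad generated by one element of arity $2$. He proved this for set-operads. A counterexample can be read off Figure~\ref{tab}, in an entry whose Koszulness is standard.

\begin{corollary}
Laubie's conjecture fails for $\P=\P(\Com,\Lie;\Gamma_-)$.
\end{corollary}

\begin{proof}
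This operad is Koszul and is generated by $x\cdot y$. For $n\ge2$ we have $\P(n)=\Com(n)\oplus\Lie(n)$, so $f_\P=e^t-1-\log(1-t)-t$. Hence
\[
\mathbb C(t,f_\P,f_\P')=\mathbb C(t,e^t,\log(1-t)).
\]
The function $e^t$ is transcendental over $\mathbb C(t)$. The function $\log(1-t)$ has infinitely many branches, so it is transcendental over the field of meromorphic functions on $\mathbb C$. The transcendence degree is therefore $3$.
\end{proof}

\begin{remark}\label{open}
The classification of all Koszul operads with one operation, raised in~\cite{BD}, is not achieved here, even for dihedral operads. For instance, we could not decide whether the dihedral operad with the two relations $a_1+a_2+a_3=0$ and $b_1+b_2+b_3=0$ is Koszul.
\end{remark}

\end{document}
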